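\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mus}{\mu_\star}
\newcommand{\dle}{\trianglelefteq}
\newcommand{\dge}{\trianglerighteq}
\newcommand{\ndle}{\ntrianglelefteq}
\newcommand{\names}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title[A short proof of two stability theorems]
{A short proof of two stability theorems on plethysms of Schur functions}
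\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E05, Secondary: 05E10}

\begin{abstract}
Paget and Wildon showed that plethysm coefficients stabilize when rows and
columns are repeatedly adjoined to the inner partition or, along a strongly
maximal signed weight, to the outer partition. We deduce both theorems, with
their skew cases and vanishing statements, from two short lemmas. One reads
Schur coefficients off a signed alphabet. The other inserts a column into a
signed tableau. Our bound for inner stability is never worse than the original
one. We show by example that the original bounds for outer stability can fail,
and we prove corrected bounds of the same form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The plethysm coefficient $\langle s_\nu\circ s_\mu,s_\lambda\rangle$ is the
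multiplicity of an irreducible representation of a general linear group in a
composition of two Schur functors. No combinatorial rule for it is known in
general \cite{Stanley}, but many sequences of these coefficients are known to
be ultimately constant. Paget and Wildon \cite{PW} unified a large number of
such results in two theorems. The purpose of this paper is to give a short,
self-contained proof of both.

\subsection{Main results}
Let $\sigma=\mu/\mus$ be a skew partition and let
$\kappa=(\kappa^-,\kappa^+)$ be a pair of partitions, of total size
$|\kappa|$. Set
\[
\sigma\oplus\kappa=\bigl((\mu\sqcup(\kappa^-)')+\kappa^+\bigr)/\mus ,
\]
where $\sqcup$ is the union of multisets of parts, and set
$M\kappa=(M\kappa^-,M\kappa^+)$. A pair $\eta$ with
$\ell(\eta^-)\le\ell(\kappa^-)$ is compared with $\kappa$ by padding $\eta^-$
to length $\ell(\kappa^-)$, concatenating each pair, and using the dominance
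order $\dle$. In both theorems $\nu$ is a partition and $\lambda$ is a
partition of $|\nu||\sigma|$. They are Theorems~1.1 and~1.2 of \cite{PW}, with
the bounds discussed in \S\ref{subsec:bounds}.

\begin{theorem}[Signed inner stability]\label{thm:inner}
Let $n=|\nu|\ge1$ and let $\kappa$ be any pair of partitions. Put
$\nu^{(M)}=\nu$ if $M|\kappa^-|$ is even and $\nu^{(M)}=\nu'$ otherwise. Then
\[
\langle s_{\nu^{(M)}}\circ s_{\sigma\oplus M\kappa},\,
s_{\lambda\oplus nM\kappa}\rangle
\]
is independent of $M$ once $M$ reaches the bound in
Theorem~\ref{thm:innerBound}. If $\eta$ is a pair of partitions with
$\ell(\eta^-)\le\ell(\kappa^-)$, $|\eta|=|\kappa|$ and $\eta\ndle\kappa$, then
$\langle s_{\nu^{(M)}}\circ s_{\sigma\oplus M\kappa},
s_{\lambda\oplus nM\eta}\rangle=0$ once $M$ exceeds the bound in
Proposition~\ref{prop:innerZero}.
\end{theorem}

Strongly maximal signed weights are recalled in Definition~\ref{defn:strong}.

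\begin{theorem}[Signed outer stability]\label{thm:outer}
Let $\kappa$ be a strongly maximal signed weight of shape $\sigma$, size $R$
and sign $\eps$. Put $\nu^{(M)}=\nu+(M^R)$ if $\eps=+1$ and
$\nu^{(M)}=\nu\sqcup(R^M)$ if $\eps=-1$. Then
\[
\langle s_{\nu^{(M)}}\circ s_\sigma,\, s_{\lambda\oplus M\kappa}\rangle
\]
is independent of $M$ once $M$ reaches the bound in
Theorem~\ref{thm:outerBound}. If $\eta$ is a pair of partitions with
$\ell(\eta^-)\le\ell(\kappa^-)$ and $\eta\vartriangleright\kappa$, then
$\langle s_{\nu^{(M)}}\circ s_\sigma,s_{\lambda\oplus M\eta}\rangle=0$ once
$M$ exceeds the bound in Proposition~\ref{prop:outerZero}.
\end{theorem}

As in \cite{PW}, the bounds are stated for shapes that are `large'. The
general case reduces to this one by discarding finitely many terms of the
sequence.

\subsection{The bounds}\label{subsec:bounds}
Our stability bound in Theorem~\ref{thm:inner} is at most the bound in
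\cite[Theorem~10.16]{PW}. Our vanishing bound is the one in
\cite[Proposition~10.2]{PW}, whose largeness hypothesis has to be strengthened
for skew shapes (Example~\ref{ex:skew}).

For Theorem~\ref{thm:outer} we do not prove the bounds exactly as printed in
\cite{PW}, because they are false in general (Examples~\ref{ex:quartic}
and~\ref{ex:short}). The error lies in a statistic $E$ intended to bound the
number of `exceptional' columns of a tableau. With $E$ corrected, we prove the
same vanishing bound, and we prove that the last of the five stability bounds
in \cite[Theorem~13.7]{PW} suffices on its own. Wherever the original $E$ does
bound the number of exceptional columns, our proof gives the original bounds
or better.

\subsection{Earlier work}
We describe the work closest to our proof. A survey of the special cases of
the two theorems, including those of Brion \cite{Brion} and of Law and Okitani
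\cite{LO}, is given in \cite[\S1]{PW}.

\names{Paget--Wildon}
The greatest tableau, the insertion of rows and columns, and the idea of
counting exceptional and non-exceptional columns separately all come from
\cite{PW}. There the passage from tableaux to Schur coefficients is made by
inverting twisted Kostka matrices on intervals of partitions. This requires
proofs that the intervals stabilize, that the matrices stabilize, and that the
intervals contain all relevant constituents. Lemma~\ref{lemma:coefficient}
makes these three steps unnecessary. We use no result of \cite{PW}.

\names{Carr\'e--Thibon and Briand--Rattan--Rosas}
Vertex operators were applied to the stability of plethysm in \cite{CT}. In
\cite{BRR} the operators adding a row and adding a column are both used, to
prove `hook stability' for Kronecker coefficients.
Lemma~\ref{lemma:coefficient} is obtained by composing these standard
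operators, and we claim no novelty for the identity. Signed tableaux go back to
Berele and Regev \cite{BR}.

\names{Colmenarejo and Sarkar}
In \cite{Col} and \cite{Sarkar}, special cases with $\kappa^-=\varnothing$ are
proved by using the Jacobi--Trudi identity to pass to coefficients of
monomials. This is the unsigned case of Lemma~\ref{lemma:coefficient}.

\names{Vallejo and Manivel}
The separating linear forms in \S\ref{sec:outer} are analogous to the
additivity conditions used for Kronecker coefficients in \cite{Vallejo} and
\cite{Manivel}.

\subsection{Outline}
We illustrate the method in \S\ref{sec:overview} and fix notation in
\S\ref{sec:prelim}. The two lemmas are in \S\ref{sec:lemmas}. The theorems are
proved, independently of each other, in \S\ref{sec:inner} and
\S\ref{sec:outer}. The comparison of bounds in \S\ref{sec:compare} is not
needed for the proofs.

\section{Overview of proof}\label{sec:overview}
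Consider $\langle s_{(3,1,1^M)}\circ s_{(2)},s_{(6+M,2,1^M)}\rangle$, the
running example in \cite[\S2]{PW}. Record $(6+M,2,1^M)$ by its first column
and its remaining rows, as $(2+M,5+M,1)$. Put $Z=-z_1+z_2+z_3$, $q_1=z_2/z_1$
and $q_2=z_3/z_2$. By Lemma~\ref{lemma:coefficient}, the plethysm coefficient
is, up to sign, the coefficient of $z_1^{2+M}z_2^{5+M}z_3$ in
\[
\Delta\cdot s_{(3,1,1^M)}\bigl[s_{(2)}[Z]\bigr],\qquad\text{where}\quad
\Delta=\frac{1-q_2}{(1-q_1)(1-q_1q_2)} .
\]
The point is that \emph{$\Delta$ is a power series in the $q_r$ that does not
depend on $M$}. Since $s_{(2)}[Z]=-z_1z_2V$ with
$V=1+q_2-q_1-q_1q_2-q_1q_2^2$, we need the coefficient of $q_1^2q_2$ in
$\Delta\cdot s_{(2+M,1,1)}[V]$. Expand this Schur function as a sum over
tableaux whose entries are the terms of $V$. A tableau that contributes has at
most three entries other than the term $1$. So when $M\ge2$, passing from $M$
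to $M+1$ merely inserts another $1$ in the first row, and the coefficient does
not change. The general proofs follow the same pattern.

\section{Signed tableaux and signed weights}\label{sec:prelim}

\subsection{Signed alphabets}
We use plethystic notation as in \cite{LR}. If $F$ is a Laurent polynomial in
$z_1,z_2,\dots$ with integer coefficients, then $f\mapsto f[F]$ is the algebra
homomorphism on symmetric functions with $p_k[F]=F(z_1^k,z_2^k,\dots)$. We have
$(f\circ g)[F]=f[g[F]]$ and
\begin{equation}\label{eq:rules}
s_\nu[z^\alpha F]=z^{|\nu|\alpha}s_\nu[F],\qquad
s_\nu[-F]=(-1)^{|\nu|}s_{\nu'}[F].
\end{equation}

A \emph{signed alphabet} is a totally ordered set of letters, each having a
sign $\pm1$ and a weight, which is an integer vector. A \emph{tableau} is a
filling of a skew diagram by letters, weakly increasing along rows and down
columns, with no positive letter repeated in a column and no negative letter
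repeated in a row. Its sign is the product of the signs of its entries and its
weight is the sum of their weights. Identifying a finite signed alphabet $\A$
with $\sum_{a\in\A}\sgn(a)z^{\wt a}$, we have
\begin{equation}\label{eq:tableaux}
s_\sigma[\A]=\sum_{t\text{ of shape }\sigma}\sgn(t)\,z^{\wt t}.
\end{equation}
For one letter this says that $s_\sigma[x]$ and $s_\sigma[-x]$ are $x^{|\sigma|}$
and $(-x)^{|\sigma|}$ on horizontal and vertical strips respectively, and zero
otherwise. The general case follows, for any order on the letters, from the
rule $s_{\mu/\mus}[A+B]=\sum_\tau s_{\tau/\mus}[A]s_{\mu/\tau}[B]$; see
\cite[I.5]{Mac}.

\subsection{Signed weights}
Throughout, $\ell=\ell(\kappa^-)$ and $m=\ell(\kappa^+)$. Unless another
alphabet is named, tableaux have letters $1,2,3,\dots$. The letter $i$ has the
$i$th unit vector as its weight, and has sign $\eps_i=-1$ if $i\le\ell$ and
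$\eps_i=+1$ if $i>\ell$. We identify a pair $(\alpha^-,\alpha^+)$ with the
vector
$\alpha=(\alpha^-_1,\dots,\alpha^-_\ell,\alpha^+_1,\alpha^+_2,\dots)$. A
tableau of weight $\alpha$ then has sign $(-1)^{|\alpha^-|}$. Put
$S_r(\alpha)=\alpha_1+\dots+\alpha_r$. For integer vectors with the same sum,
$\alpha\dle\beta$ means that $S_r(\alpha)\le S_r(\beta)$ for all $r$.

We let $N$ be any integer so large that the weights named in the statement
being proved are supported on the first $N$ coordinates, and set
\[
Z=\eps_1z_1+\dots+\eps_Nz_N,\qquad q_r=z_{r+1}/z_r\quad(1\le r<N).
\]
If $\alpha$ has sum zero then $z^{-\alpha}=\prod_rq_r^{S_r(\alpha)}$.

The \emph{greatest tableau} $t_\sigma$ of shape $\sigma$ is constructed as
follows. Write $1,2,\dots,\ell$ in the first $\ell$ boxes of each row, stopping
early if the row is shorter. Then write $\ell+1,\ell+2,\dots$ down the
remaining boxes of each column. Let $\omega(\sigma)$ be its weight. The entries
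of $t_\sigma$ are at most $\ell+j$ in row $j$, and at most $r$ in column $r$
when $r\le\ell$. Since negative letters increase strictly along rows and
positive letters increase strictly down columns, every tableau $t$ of shape
$\sigma$ is entrywise at least $t_\sigma$. Hence
\begin{equation}\label{eq:deficit}
S_r(\omega(\sigma)-\wt t)=\#\{\text{boxes }x: t_\sigma(x)\le r<t(x)\}.
\end{equation}
In particular $\wt t\dle\omega(\sigma)$.

For a partition $\lambda$ we have $\omega(\lambda)=(\lambda^-,\lambda^+)$,
where $\lambda^-$ lists the lengths of the first $\ell$ columns and $\lambda^+$
is what remains when they are deleted. So $\omega(\lambda)$ determines
$\lambda$.

\subsection{Adjoining}
Say that $\sigma=\mu/\mus$ is \emph{large} if the diagram of $\mu$ contains the
boxes $(m,\ell+\mu_{\star1})$ and $(\ell(\mus),\ell)$. Here a box with a zero
coordinate always counts as present. Thus a partition is large if it contains
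$(m,\ell)$.

\begin{lemma}\label{lemma:adjoin}
Let $\lambda$ be a partition and let $M\ge0$.
\begin{enumerate}
\item[(i)] If $\eta$ is a pair of partitions with $\ell(\eta^-)\le\ell$, then
$\omega(\lambda\oplus M\eta)\dge\omega(\lambda)+M\eta$.
\item[(ii)] If $\lambda$ is large, then
$\omega(\lambda\oplus M\kappa)=\omega(\lambda)+M\kappa$.
\item[(iii)] For any $\sigma$ and all sufficiently large $C$, the shape
$\sigma\oplus C\kappa$ is large and
$(\sigma\oplus C\kappa)\oplus M\kappa=\sigma\oplus(C+M)\kappa$ for all $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $S_r(\omega(\lambda))$ counts the boxes in the first $r$ columns if
$r\le\ell$, and otherwise the boxes in the union of the first $\ell$ columns
and the first $r-\ell$ rows. Joining $(M\eta^-)'$ adds $(M\eta^-,\varnothing)$
to $\omega(\lambda)$. Adding $M\eta^+$ then puts $M\eta^+_j$ new boxes in
row~$j$. This gives (i), with equality if none of these boxes lies in the first
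$\ell$ columns. When $\eta=\kappa$, equality therefore holds if $\ell=0$ or
$\lambda'_\ell+M\kappa^-_\ell\ge m$. This proves (ii). It also gives the
identity in (iii), since both outer partitions have greatest weight
$\omega(\mu)+(C+M)\kappa$. Finally $\sigma\oplus C\kappa$ is eventually large,
because row $m$ and column $\ell$ grow without bound when $m\ge1$ and
$\ell\ge1$ respectively.
\end{proof}

\section{Two lemmas}\label{sec:lemmas}

\subsection{Extracting a Schur coefficient}
Define
\[
\Delta=\prod_{1\le i<j\le N}(1-z_j/z_i)^{\eps_i\eps_j}
\in\Z[[q_1,\dots,q_{N-1}]].
\]
Write $\Delta=\sum_{\pi\dge0}\Delta_\pi z^{-\pi}$, and note that $\Delta_0=1$.

\begin{lemma}[Coefficient formula]\label{lemma:coefficient}
If $f$ is a symmetric function of degree $|\lambda|$, then
\[
(-1)^{|\lambda^-|}\langle f,s_\lambda\rangle
=[z^{\omega(\lambda)}]\,\Delta f[Z]
=\sum_{\alpha\dge\omega(\lambda)}\Delta_{\alpha-\omega(\lambda)}\,
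[z^\alpha]f[Z].
\]
\end{lemma}

\begin{proof}
Let $\Omega=\sum_{k\ge0}h_k$. For $\eps=\pm1$ define an operator on symmetric
functions in an alphabet $X$ by
\[
\Gamma_\eps(y)\,g=\Omega[\eps yX]\,g[X-\eps/y].
\]
The coefficient of $y^a$ in $\Gamma_+(y)s_\beta$ is
$\sum_i(-1)^ih_{a+i}s_{\beta/(1^i)}$. If $a\ge\beta_1$, this is the expansion
along the first row of the Jacobi--Trudi determinant of
$s_{(a,\beta_1,\beta_2,\dots)}$. (This is Bernstein's formula
\cite[I.5, Example~29]{Mac}.) Replacing $X$ with $-X$ and using
\eqref{eq:rules}, we see that if $a\ge\beta'_1$ then the coefficient of $y^a$
in $\Gamma_-(y)s_\beta$ is $(-1)^as_{\beta+(1^a)}$.

Build $\lambda$ from the empty partition by prefixing the rows of $\lambda^+$,
last to first, and then the first $\ell$ columns, last to first. This shows
that $(-1)^{|\lambda^-|}s_\lambda$ is the coefficient of $z^{\omega(\lambda)}$
in
\[
\Gamma_{\eps_1}(z_1)\cdots\Gamma_{\eps_N}(z_N)\,1=\Delta\,\Omega[ZX].
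\]
The displayed equality holds because, for $i<j$, the substitution
$X\mapsto X-\eps_i/z_i$ multiplies $\Omega[\eps_jz_jX]$ by
$\Omega[-\eps_i\eps_jz_j/z_i]=(1-z_j/z_i)^{\eps_i\eps_j}$. Now take the inner
product with $f$ and use Cauchy's identity $\langle f,\Omega[ZX]\rangle=f[Z]$.
\end{proof}

\subsection{Inserting a column}
The next lemma is applied three times: to columns of inner tableaux, to rows of
inner tableaux, and to the outer shape.

\begin{lemma}[Column insertion]\label{lemma:column}
Let $a_1<a_2<\cdots$ be a signed alphabet in which $a_1,\dots,a_h$ are negative
and $a_{h+1},\dots,a_{h+j}$ are positive, where $h\ge0$ and $j\ge1$. Suppose
that
\[
\max(\mu_{j+1},\,h+\mu_{\star1})\le b\le\mu_j .
\]
Call a tableau \emph{good} if its row $j$ has at most $\mu_j-b$ entries greater
than $a_{h+j}$. Then inserting the column $a_{h+1},\dots,a_{h+j}$ after
column~$b$ is a bijection from the good tableaux of shape $\mu/\mus$ to the
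good tableaux of shape $(\mu+(1^j))/\mus$.
\end{lemma}

\begin{proof}
Let $x$ be the entry in box $(i,k)$ of a good tableau of either shape, where
$i\le j$.

(a) \emph{If $k>b$ then $x\ge a_{h+i}$.} Indeed, box $(1,k)$ has at least $h$
boxes of the shape to its left, so its entry is at least $a_{h+1}$. The letters
$a_{h+1},\dots,a_{h+j}$ cannot repeat as we move down the column.

(b) \emph{If $k\le b$ in the smaller shape, or $k\le b+1$ in the larger, then
$x\le a_{h+i}$.} Indeed, box $(j,k)$ is not among the last $\mu_j-b$ boxes of
its row, so its entry is at most $a_{h+j}$. Now move up the column.

By (a) and (b), insertion keeps the rows weakly increasing. The new letters are
positive, so the result is a tableau. Conversely, in a good tableau of the
larger shape, column $b+1$ has exactly $j$ boxes, and by (a) and (b) its
entries are $a_{h+1},\dots,a_{h+j}$. Deleting it leaves a tableau of the
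smaller shape. Neither operation changes the number of entries greater than
$a_{h+j}$ in row~$j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:inner}}\label{sec:inner}

\subsection{Adjoining one row or column}
By \eqref{eq:tableaux} and \eqref{eq:deficit} we may write
\begin{equation}\label{eq:F}
s_\sigma[Z]=\sgn(t_\sigma)\,z^{\omega(\sigma)}F_\sigma,\qquad
F_\sigma\in\Z[q_1,\dots,q_{N-1}],
\end{equation}
where a tableau $t$ contributes
$\pm\prod_rq_r^{S_r(\omega(\sigma)-\wt t)}$ to $F_\sigma$. For
$1\le r\le\ell+m$ we define a \emph{move}, a \emph{gap} $\gamma_r$ and a
multiplicity $\delta_r$ as follows.
\[
\begin{array}{llll}
&\text{move } r&\gamma_r&\delta_r\\[2pt] \hline
\rule{0pt}{13pt}r\le\ell&\mu\mapsto\mu\sqcup(r)&
\mu'_r-\max(\mu'_{r+1},\ell(\mus),m)&\kappa^-_r-\kappa^-_{r+1}\\[3pt]
r=\ell+j&\mu\mapsto\mu+(1^j)&
\mu_j-\max(\mu_{j+1},\ell+\mu_{\star1})&\kappa^+_j-\kappa^+_{j+1}
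\end{array}
\]
Let $u_r$ be the sum of the weights of the letters $1,\dots,r$ in the first
case, and of $\ell+1,\dots,r$ in the second. Thus $\sum_r\delta_ru_r=\kappa$.
If $\sigma$ is large then all its gaps are non-negative.

\begin{lemma}\label{lemma:move}
Let $\sigma$ be large and let $\hat\sigma$ be obtained from it by move~$r$.
Then $\hat\sigma$ is large, its $r$th gap is $\gamma_r+1$, and its other gaps
are those of $\sigma$. Moreover
\[
\omega(\hat\sigma)=\omega(\sigma)+u_r,\qquad
F_{\hat\sigma}\equiv F_\sigma\pmod{q_r^{\gamma_r+1}} .
\]
\end{lemma}

\begin{proof}
Largeness is clearly preserved. It implies that $\gamma_i=\mu'_i-\mu'_{i+1}$
for $i<\ell$ and $\gamma_{\ell+i}=\mu_i-\mu_{i+1}$ for $i<m$. A move $r\le\ell$
increases $\mu'_1,\dots,\mu'_r$ by one, fixes $\mu_1,\dots,\mu_m$, and replaces
$\mu_{m+1}$ with $\max(\mu_{m+1},r)$. A move $\ell+j$ increases
$\mu_1,\dots,\mu_j$ by one, fixes $\mu'_1,\dots,\mu'_\ell$, and replaces
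$\mu'_{\ell+1}$ with $\max(\mu'_{\ell+1},j)$. The claim on gaps follows.

If $r=\ell+j$, apply Lemma~\ref{lemma:column} with $h=\ell$ and
$b=\mu_j-\gamma_r$. If $r\le\ell$, transpose the tableaux, reverse the signs of
all letters, and apply it with $h=0$, $j=r$ and $b=\mu'_r-\gamma_r$. In either
case we get a bijection between the good tableaux of shapes $\sigma$ and
$\hat\sigma$ that adds $u_r$ to weights. Here `good' means having at most
$\gamma_r$ entries greater than $r$ in row $j$, or in column $r$, respectively.
The greatest tableaux of both shapes have no such entries. So they are good,
and therefore $\omega(\hat\sigma)=\omega(\sigma)+u_r$. Hence corresponding good
tableaux contribute equally to $F_\sigma$ and $F_{\hat\sigma}$. By
\eqref{eq:deficit}, every other tableau contributes a multiple of
$q_r^{\gamma_r+1}$.
\end{proof}

Suppose that $\sigma$ is large, and put $w=\omega(\sigma)$ and
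$\sigma_M=\sigma\oplus M\kappa$. Performing move $r$ exactly $M\delta_r$ times
for each $r$ adds $M\kappa$ to $\omega(\mu)$, by Lemma~\ref{lemma:move} applied
to the partition $\mu$. By Lemma~\ref{lemma:adjoin}(ii), these moves therefore
take $\sigma$ to $\sigma_M$. So $\sigma_M$ has gaps $\gamma_r+M\delta_r$, and
$\omega(\sigma_M)=w+M\kappa$. From \eqref{eq:rules} and \eqref{eq:F} we obtain
\begin{equation}\label{eq:innerPlethysm}
(s_{\nu^{(M)}}\circ s_{\sigma_M})[Z]
=(-1)^{nM|\kappa^-|}\,z^{nw+nM\kappa}\,
s_\nu\bigl[(-1)^{|w^-|}F_{\sigma_M}\bigr].
\end{equation}
The last factor is a polynomial in the $q_r$. For $r\ge1$ set
\[
d_r=S_r(nw-\omega(\lambda)).
\]

\subsection{The vanishing case}

\begin{proposition}\label{prop:innerZero}
Let $\sigma$ be large, and let $\eta$ be a pair of partitions with
$\ell(\eta^-)\le\ell$ and $|\eta|=|\kappa|$. If $nMS_r(\eta-\kappa)>d_r$ for
some $r$, then
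$\langle s_{\nu^{(M)}}\circ s_{\sigma_M},s_{\lambda\oplus nM\eta}\rangle=0$.
\end{proposition}

\begin{proof}
If the coefficient is non-zero then, by Lemma~\ref{lemma:coefficient}, some
monomial $z^\alpha$ with $\alpha\dge\omega(\lambda\oplus nM\eta)$ occurs in
\eqref{eq:innerPlethysm}. By Lemma~\ref{lemma:adjoin}(i),
$\omega(\lambda)+nM\eta\dle\alpha\dle nw+nM\kappa$. Hence
$nMS_r(\eta-\kappa)\le d_r$ for all $r$.
\end{proof}

If $\eta\ndle\kappa$ then $S_r(\eta-\kappa)>0$ for some $r$, and the
coefficient vanishes for $M>d_r/(nS_r(\eta-\kappa))$.

\subsection{The stable case}

\begin{theorem}[Inner stability with bound]\label{thm:innerBound}
Let $\sigma$ and $\lambda$ be large. Then
$\langle s_{\nu^{(M)}}\circ s_{\sigma_M},s_{\lambda\oplus nM\kappa}\rangle$ is
constant for
\[
M\ge\max_{r:\,\delta_r>0}\frac{d_r-\gamma_r}{\delta_r}.
\]
If some $d_r$ is negative, it is zero for all $M$.
\end{theorem}

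\begin{proof}
The last claim is the case $\eta=\kappa$ of Proposition~\ref{prop:innerZero},
so assume that all $d_r\ge0$. By Lemma~\ref{lemma:adjoin}(ii),
Lemma~\ref{lemma:coefficient} and \eqref{eq:innerPlethysm}, the plethysm
coefficient equals
\begin{equation}\label{eq:innerCoefficient}
(-1)^{|\lambda^-|}\,[q_1^{d_1}\cdots q_{N-1}^{d_{N-1}}]\;
\Delta\cdot s_\nu\bigl[(-1)^{|w^-|}F_{\sigma_M}\bigr].
\end{equation}
Let $I$ be the ideal of $\Q[q_1,\dots,q_{N-1}]$ generated by the monomials
$q_r^{d_r+1}$. If $M$ meets the bound, then each move $r$ leading from
$\sigma_M$ to $\sigma_{M+1}$ is made when the $r$th gap is at least $d_r$. So
$F_{\sigma_{M+1}}\equiv F_{\sigma_M}\pmod I$ by Lemma~\ref{lemma:move}. The
ideal $I$ is preserved by raising all variables to the $k$th power. The
congruence therefore survives the application of each $p_k$, and hence of
$s_\nu$. Thus \eqref{eq:innerCoefficient} is the same for $M$ and $M+1$.
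\end{proof}

For arbitrary $\sigma$ and $\lambda$, choose $C$ so that
Lemma~\ref{lemma:adjoin}(iii) applies to $\sigma\oplus C\kappa$ and
$\lambda\oplus nC\kappa$. Stability follows from Theorem~\ref{thm:innerBound}
applied to these two shapes and $\nu^{(C)}$. The proof of
Proposition~\ref{prop:innerZero} needs only that $\omega(\sigma_M)=w+M\kappa$,
and this holds for $M\ge C$ if we put $w=\omega(\sigma_C)-C\kappa$. This
completes the proof of Theorem~\ref{thm:inner}.

\section{Proof of Theorem~\ref{thm:outer}}\label{sec:outer}

\subsection{Strongly maximal signed weights}
Fix a non-empty shape $\sigma$ and $R\ge1$. Put $w=\omega(\sigma)$ and
$\eps=\sgn(t_\sigma)$. A \emph{family} is a multiset of $R$ tableaux of shape
$\sigma$ in which no tableau of sign $\eps$ is repeated. Its weight is the sum
of the weights of its members, and so is dominated by $Rw$. A family is
\emph{maximal} if its weight is maximal, for $\dle$, among the weights of
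families. The following is \cite[Definition~4.10]{PW} in our notation.

\begin{definition}\label{defn:strong}
Let $\M$ be a family of weight $\kappa$, where $\ell(\kappa^-)=\ell$ and
$\ell(\kappa^+)=m$. Call a family \emph{admissible} if its members agree with
$t_\sigma$ in their negative entries and have no entry greater than $\ell+m$.
Given $c\ge0$, the weight $\kappa$ is \emph{strongly $c$-maximal}, of shape
$\sigma$, size $R$ and sign $\eps$, if $\M$ is admissible and every other
maximal admissible family has weight $\phi$ with
$S_{\ell+c}(\phi)<S_{\ell+c}(\kappa)$. It is \emph{strongly maximal} if this
holds for some~$c$.
\end{definition}

Fix such $\M$, $\kappa$ and $c$. The members of $\M$ have sign $\eps$, so they
are distinct. Call a family of weight $\phi$ \emph{exceptional} if
$\phi\ndle\kappa$. A \emph{separating form} is a finite linear combination
$\psi$ of the $S_r$, with non-negative integer coefficients, such that
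$\psi(\kappa-\phi)\ge1$ for the weight $\phi$ of every exceptional family.

Let $g$ be the maximum of $S_{\ell+c}(\phi-\kappa)$ over the weights $\phi$ of
all families, so that $0\le g\le S_{\ell+c}(Rw-\kappa)$. Let
\[
P=\{\ell+m\}\cup\{\min(\ell,\mu_i-\mu_{\star i}):i\ge1\}.
\]

\begin{lemma}\label{lemma:separate}
The only family of weight $\kappa$ is $\M$, and $\kappa^-$ and $\kappa^+$ are
partitions. The form
\begin{equation}\label{eq:psi}
\psi=S_{\ell+c}+(1+g)\sum_{r\in P}S_r
\end{equation}
is separating. If $R=1$ then the zero form is also separating.
\end{lemma}

\begin{proof}
Since $\M$ has no entry greater than $\ell+m$, neither has $t_\sigma$. A row
whose first $r\le\ell$ entries are at most $r$ must begin $1,\dots,r$. So by
\eqref{eq:deficit}, a family of weight $\phi$ is admissible if and only if
$S_r(\phi)=S_r(Rw)$ for all $r\in P$. In particular, a family whose weight
dominates that of an admissible family is admissible.

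Take an admissible family of weight $\phi$, and a maximal family whose weight
dominates $\phi$. The latter is admissible. By Definition~\ref{defn:strong},
either it is $\M$, and then $\phi\dle\kappa$, or else
$S_{\ell+c}(\kappa-\phi)\ge1$. Taking $\phi=\kappa$ shows that $\M$ is maximal.
Any other family of weight $\kappa$ would be maximal and admissible,
contradicting the definition.

Now consider an exceptional family of weight $\phi$. If it is admissible, we
have just shown that $S_{\ell+c}(\kappa-\phi)\ge1$, and the sum over $P$
vanishes on $\kappa-\phi$. If it is not admissible, that sum is at least $1$,
and $S_{\ell+c}(\kappa-\phi)\ge-g$. In both cases $\psi(\kappa-\phi)\ge1$. If
$R=1$ then $\kappa=w$ by maximality, and no family is exceptional.

Finally, $s_\sigma[Z]$ is symmetric in $z_1,\dots,z_\ell$ and in the remaining
variables, and the sign of a tableau is determined by its weight. So by
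\eqref{eq:tableaux}, the set of weights of families is invariant under
permuting coordinates within each of the two blocks. A maximal weight is
therefore weakly decreasing in each block.
\end{proof}

\subsection{Exceptional columns}
Let $V$ be the signed alphabet whose letters are the tableaux $t$ of shape
$\sigma$ with entries at most $N$. The letter $t$ has weight $\wt t$ and sign
$\eps\sgn(t)$. Order $V$ in any way that puts the members of $\M$ first; these
are positive letters. By \eqref{eq:tableaux}, $s_\sigma[Z]=\eps V$. Put
$\rho=\nu$ if $\eps=+1$ and $\rho=\nu'$ if $\eps=-1$. Then by \eqref{eq:rules}
and \eqref{eq:tableaux},
\begin{equation}\label{eq:outerPlethysm}
(s_{\nu^{(M)}}\circ s_\sigma)[Z]
=\eps^{|\nu|+RM}\sum_T\sgn(T)\,z^{\wt T},
\end{equation}
where $T$ runs over the tableaux of shape $\rho+(M^R)$ in the alphabet $V$.
Call $T$ \emph{relevant} if the vector
\[
\pi(T)=\wt T-\omega(\lambda)-M\kappa
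\]
satisfies $\pi(T)\dge0$. Fix any separating form $\psi$, for instance
\eqref{eq:psi}, and define
\begin{equation}\label{eq:statistics}
\begin{aligned}
v&=(|\rho|-R\rho_R)\,w+\rho_R\,\kappa-\omega(\lambda),&\qquad
E&=\max(\psi(v),0),\\
d_r&=S_r\bigl(v+E(Rw-\kappa)\bigr),&
D&=\textstyle\sum_{r\ge1}d_r .
\end{aligned}
\end{equation}
These do not depend on $M$, and $d_r=0$ for all large $r$.

\begin{lemma}\label{lemma:count}
If $T$ is relevant, then $S_r(\pi(T))\le d_r$ for all $r$, and at most $D+E$
entries in row $R$ of $T$ lie outside $\M$.
\end{lemma}

\begin{proof}
The tableau $T$ has $\rho_R+M$ columns of height at least $R$. The top $R$
entries of the $i$th such column form a family, of weight $\phi_i$ say. The
other $|\rho|-R\rho_R$ entries of $T$ each have weight dominated by $w$. Hence
\begin{equation}\label{eq:budget}
\pi(T)+\sum_i(\kappa-\phi_i)\dle v .
\end{equation}
Apply $\psi$. Each term on the left gives a non-negative integer, and each
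exceptional family gives at least $1$. So at most $E$ of the families are
exceptional. Move their terms to the right-hand side and use $\phi_i\dle Rw$
to get
\[
\pi(T)+\sum_{i:\,\phi_i\dle\kappa}(\kappa-\phi_i)\dle v+E(Rw-\kappa).
\]
Every term on the left now dominates $0$, so $S_r(\pi(T))\le d_r$. Applying
$\sum_rS_r$ shows that at most $D$ of the terms $\kappa-\phi_i$ on the left are
non-zero. By Lemma~\ref{lemma:separate}, all but at most $D+E$ of the families
therefore equal $\M$.
\end{proof}

\subsection{The vanishing case}

\begin{proposition}\label{prop:outerZero}
Let $\eta$ be a pair of partitions with $\ell(\eta^-)\le\ell$ and
$\eta\dge\kappa$. If $MS_r(\eta-\kappa)>d_r$ for some $r$, then
$\langle s_{\nu^{(M)}}\circ s_\sigma,s_{\lambda\oplus M\eta}\rangle=0$.
\end{proposition}

\begin{proof}
If the coefficient is non-zero then, by Lemmas~\ref{lemma:coefficient}
and~\ref{lemma:adjoin}(i), some $T$ in \eqref{eq:outerPlethysm} has
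$\wt T\dge\omega(\lambda)+M\eta$. Thus $\pi(T)\dge M(\eta-\kappa)\dge0$. By
Lemma~\ref{lemma:count}, $MS_r(\eta-\kappa)\le d_r$ for all $r$.
\end{proof}

If $\eta\ne\kappa$ then $S_r(\eta-\kappa)>0$ for some $r$, and the coefficient
vanishes for $M>d_r/S_r(\eta-\kappa)$.

\subsection{The stable case}

\begin{theorem}[Outer stability with bound]\label{thm:outerBound}
Let $\lambda$ be large. Then
$\langle s_{\nu^{(M)}}\circ s_\sigma,s_{\lambda\oplus M\kappa}\rangle$ is
constant for
\[
M\ge D+E-\rho_R+\rho_{R+1}.
\]
If some $d_r$ is negative, it is zero for all $M$.
\end{theorem}

\begin{proof}
The last claim is the case $\eta=\kappa$ of Proposition~\ref{prop:outerZero}.
Since $(-1)^{|\kappa^-|}=\eps^R$, Lemma~\ref{lemma:adjoin}(ii),
Lemma~\ref{lemma:coefficient} and \eqref{eq:outerPlethysm} show that the
plethysm coefficient equals
\begin{equation}\label{eq:outerCoefficient}
(-1)^{|\lambda^-|}\eps^{|\nu|}\sum_{T\text{ relevant}}\sgn(T)\,\Delta_{\pi(T)} .
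\end{equation}
Apply Lemma~\ref{lemma:column} to the alphabet $V$ and the shape $\rho+(M^R)$,
with $h=0$, $j=R$ and $b=\rho_{R+1}$. A tableau is good if at most
$\rho_R+M-\rho_{R+1}$ entries in its row $R$ lie outside $\M$. If $M$ meets the
bound then, by Lemma~\ref{lemma:count}, all relevant tableaux for $M$ and for
$M+1$ are good. The bijection inserts the column $\M$, which has weight
$\kappa$ and consists of positive letters. So it preserves $\pi(T)$ and
$\sgn(T)$, and \eqref{eq:outerCoefficient} is the same for $M$ and $M+1$.
\end{proof}

For arbitrary $\lambda$, apply Theorem~\ref{thm:outerBound} to $\nu^{(C)}$ and
$\lambda\oplus C\kappa$, with $C$ as in Lemma~\ref{lemma:adjoin}(iii). This
completes the proof of Theorem~\ref{thm:outer}.

\section{Comparison with the original bounds}\label{sec:compare}

\subsection{Inner stability}
The hypotheses of \cite[Theorem~10.16]{PW} imply that $\sigma$ and $\lambda$
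are large. Its vanishing criterion says that some $d_r$ is negative, so assume
that all $d_r\ge0$. Its stability bound is the maximum of six quantities. In
our notation, the fifth and sixth are the maxima of
\[
\frac{nS_r(\mu')-S_r(\lambda^-)-\gamma_r}{\delta_r}\quad(r\le\ell)
\qquad\text{and}\qquad
\frac{nS_j(\mu)-S_j(\lambda^+)-\gamma_{\ell+j}}{\delta_{\ell+j}}+d_\ell
\quad(j\le m),
\]
omitting terms with zero denominator and reading $d_0$ as $0$. Counting the
entries of $t_\sigma$ by rows gives $S_r(w^-)\le S_r(\mu')$. Counting by
columns gives $S_j(w^+)\le S_j(\mu)$. Since
\[
d_r=nS_r(w^-)-S_r(\lambda^-),\qquad
d_{\ell+j}=d_\ell+nS_j(w^+)-S_j(\lambda^+),
\]
each term in the bound of Theorem~\ref{thm:innerBound} is at most the
corresponding term above.

The bound following Proposition~\ref{prop:innerZero} is that of
\cite[Proposition~10.2]{PW}. There $\sigma$ is assumed only to be `weight
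large'. This implies that $\sigma$ is large when $\mus=\varnothing$, but it is
not sufficient for skew shapes.

\begin{example}\label{ex:skew}
Take $\nu=\lambda=(1)$, $\sigma=(2)/(1)$, $\kappa=(\varnothing,(1,1))$ and
$\eta=(\varnothing,(2))$. Weight largeness is vacuous when $\ell=0$, and
$d_1=0$, so the bound predicts vanishing for $M>0$. But at $M=1$ the
coefficient is $\langle s_{(3,1)/(1)},s_{(3)}\rangle=1$.
\end{example}

\subsection{Outer stability}
For $R=1$, the statistic $E$ in \cite[Definition~12.18]{PW} is zero. For
$R\ge2$, it is obtained from \eqref{eq:statistics} by using
\[
\psi_0=S_\ell+S_{\ell+c}+S_{\ell+m}
\]
in place of $\psi$. Given $E$, the statistic $D$ in \cite[Theorem~13.7]{PW} is
ours, the fifth bound there is $D+E-\rho_R+\rho_{R+1}$, and the vanishing
criterion says that some $d_r$ is negative. The bound in
\cite[Proposition~13.1]{PW} simplifies to the minimum of
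$d_r/S_r(\eta-\kappa)$ over the positive denominators.

We used $\psi$ only to show that at most $E$ columns of a relevant tableau give
exceptional families. So the bounds of \cite{PW} follow whenever their $E$ has
this property, and in particular whenever $R=1$ or $\psi_0$ is separating. For
$R\ge2$, the form \eqref{eq:psi} equals $\psi_0$ if $g=0$ and no non-empty row
of $\sigma$ has fewer than $\ell$ boxes. The next two examples show that
neither condition can simply be dropped.

\begin{example}\label{ex:quartic}
Take $\ell=0$, $\sigma=(4)$ and $\M=\{1111,1112,1122,1222\}$. Its weight
$\kappa=(10,6)$ is strongly $1$-maximal, with $g=3$. Let $\nu=(4,4,4,4)$ and
$\lambda=(46,11,7)$, so that $v=(-6,13,-7)$. The form $\psi_0$ gives $E=1$ and
$D=7$. The fifth bound in \cite[Theorem~13.7]{PW} is then $4$, and the others
are at most~$0$. We show that the coefficient nevertheless increases by one
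from $M=10$ to $M=11$.

Take $N=3$ and use the bijection in the proof of
Theorem~\ref{thm:outerBound}. Every tableau of shape $(14^4)$ is good. So the
increase is the contribution to \eqref{eq:outerCoefficient} of the relevant $T$
of shape $(15^4)$ with no column equal to $\M$. Let $\chi=S_1+3S_2$. If $t$ has
$i$ entries equal to $2$ and $j$ equal to $3$, then $\chi(w-\wt t)=i+4j$. This
takes the values $0,1,2,3$ on $\M$, the value $4$ on $2222$ and $1113$, and
larger values elsewhere. Hence $\chi(\kappa-\phi)\ge1$ for every family other
than $\M$, with equality only when $1222$ is replaced with $2222$ or $1113$.
Since $\chi(v)=15$, \eqref{eq:budget} forces all $15$ columns to be of these
two kinds, and forces $\pi(T)=0$. There is exactly one such $T$: its last row
has eight entries $2222$ and seven entries $1113$. Therefore
\[
\langle s_{(15^4)}\circ s_{(4)},s_{(156,77,7)}\rangle
=\langle s_{(14^4)}\circ s_{(4)},s_{(146,71,7)}\rangle+1 .
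\]
\end{example}

\begin{example}\label{ex:short}
Take $\ell=2$ and $\sigma=(3,1)$, and write a tableau by listing its rows. The
family $\M=\{123/1,\,124/1\}$ is the only admissible one. So its weight
$\kappa=((4,2),(1,1))$ is strongly $2$-maximal, with $\eps=-1$ and $g=0$. Let
$\nu=(2)$ and $\lambda=(4,2,2)$. Then $\omega(\lambda)=(3,3,2)$ and
$v=(1,-1,-1,1)$. The form $\psi_0$ gives $E=0$ and $d_3=-1$, so
\cite[Theorem~13.7]{PW} predicts that the coefficient is zero for all $M$. But
exactly one family has weight dominating $(3,3,2)$, namely
$\{123/1,\,123/2\}$, and its weight is $(3,3,2)$. By
\eqref{eq:outerCoefficient},
$\langle s_{(2)}\circ s_{(3,1)},s_{(4,2,2)}\rangle=1$.
\end{example}

\end{document}
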